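\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Mb}{\overline M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\title[Noncanonical congruences for $\spt$]{A short proof that the smallest parts function has no noncanonical congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Andrews found congruences modulo $5$, $7$, and $13$ for the smallest parts
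function $\spt(n)$. Rolen recently proved that a congruence
$\spt(\ell n+b)\equiv0\pmod\ell$, with $\ell\geq5$ prime, can hold for all $n$
only if $24b\equiv1\pmod\ell$. His proof uses theta lifts, CM points on
$X_0(6)$, an explicit character estimate, and a computer search up to $10^{11}$.

We derive the same theorem from the rank--crank equation of Atkin and Garvan
and the classical theory of level one modular forms modulo $\ell$. The argument
treats all primes $\ell\geq5$ at once and needs no machine computation.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\spt(n)$ be the sum, over all partitions of $n$, of the multiplicity of
the smallest part. Andrews \cite{A} discovered that
\[
 \spt(5n+4)\equiv0\pmod5,\qquad
 \spt(7n+5)\equiv0\pmod7,\qquad
 \spt(13n+6)\equiv0\pmod{13}.
\]
This raises the question of which primes $\ell$ and residues $0\leq b<\ell$ satisfy
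\begin{equation}\label{eq:simple}
 \spt(\ell n+b)\equiv0\pmod\ell\qquad\text{for all }n\geq0.
\end{equation}
Following Rolen, we call \eqref{eq:simple} \emph{canonical} when
$24b\equiv1\pmod\ell$. Building on work of Ahlgren and Kim \cite{AK}, he
determined the canonical congruences in \cite{R1}, and he excluded all others
in \cite{R2}. The proof in \cite{R2} applies the $q$-expansion principle and
Hecke operators to a harmonic Maass form, and then compares a Borcherds product
with a meromorphic Shimura lift at the supersingular points of $X_0(6)$. An
explicit character estimate finishes the argument for $\ell\geq10^{11}$, and
smaller primes are treated by computer. Wang \cite{W2} has since used Borcherds
products to treat a large class of weight $3/2$ forms, for primes beyond a
computable bound.

Our purpose is to give a short proof of the main theorem of \cite{R2} which
uses none of these tools.

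\begin{theorem}\label{thm:main}
Every congruence \eqref{eq:simple} modulo a prime $\ell\geq5$ satisfies
$24b\equiv1\pmod\ell$.
\end{theorem}

As in \cite{R2}, the complete list of congruences then follows from the
canonical case. We do not reprove that case, and it plays no role in the proof
of Theorem~\ref{thm:main}.

\begin{corollary}
The pairs $(\ell,b)$ satisfying \eqref{eq:simple} are exactly $(5,4)$, $(7,5)$,
and $(13,6)$.
\end{corollary}
\begin{proof}
For $\ell\geq5$, apply Theorem~\ref{thm:main} and \cite[Theorem~1.1]{R1}, which
says that the canonical congruence holds precisely for $\ell=5,7,13$. The values
of $\spt$ at $1,2,3,5$ are $1,3,5,14$, and these exclude $\ell=2,3$.
\end{proof}

We first solve the rank--crank equation as a power series. This writes the
derivatives of the $\spt$ generating function in terms of quasimodular forms and
explicit divisor sums. The congruence \eqref{eq:simple} is a linear relation
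modulo $\ell$ among these derivatives. If $1-24b$ is a quadratic nonresidue, the
divisor sums cancel, and we are left with an equality between two modular forms
of different filtrations. If $1-24b$ is a nonzero square, the divisor sums
survive. Iterating the operator $U_\ell$ then shows that
$\sum\sigma_{\ell-2}(n)q^n$ is a modular form modulo $\ell$, contrary to a lemma
of Serre.

Several of these ideas have earlier sources. The nonresidue case adapts the
argument of Kiming and Olsson \cite{KO} for the partition function to a weight
$\ell+1$ form from \cite{AK}. The rank--crank equation was studied modulo $\ell$
by Garvan \cite{G} and by Bringmann, Garvan, and Mahlburg \cite{BGM}. The idea
of excluding a congruence by showing that a sum over small divisors cannot be
modular modulo $\ell$ comes from the work of Beckwith, Raum, and Richter
\cite{BRR} on Hurwitz class numbers, where it is carried out with holomorphic
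projection and the Chebotarev density theorem.

\section*{Notation}
We fix a prime $\ell\geq5$ and put $k:=(\ell-1)/2$. Let $p(n)$ be the partition
function, $\spt(0):=0$, $(q)_\infty:=\prod_{n\geq1}(1-q^n)$, and
$\Theta:=q\frac{d}{dq}$. With $\sigma_m(n):=\sum_{d\mid n}d^m$ and the Bernoulli
numbers $B_w$, set
\[
 \Phi_m:=\sum_{n\geq1}\sigma_m(n)q^n,\qquad
 E_w:=1-\frac{2w}{B_w}\Phi_{w-1}\quad(w\geq2\text{ even}).
\]
By the von Staudt--Clausen theorem, $B_2,B_4,\dots,B_{\ell-3}$ and
$\ell B_{\ell-1}$ are $\ell$-integral. We write $M_w$ for the space of holomorphic
modular forms of weight $w$ on $\operatorname{SL}_2(\Z)$ with rational
coefficients. Recall that $D_w:=\Theta-\frac{w}{12}E_2$ maps $M_w$ to $M_{w+2}$,
and that $12\Theta E_2=E_2^2-E_4$.

Our main objects are
\[
 s:=(q)_\infty\sum_{n\geq0}\spt(n)q^n,\qquad f:=E_2-12s,\qquad
 \nabla:=E_2-24\Theta.
\]
Since $24\Theta(q)_\infty=(E_2-1)(q)_\infty$, the operator $\nabla$ acts by
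\begin{equation}\label{eq:nabla}
 \nabla\Bigl((q)_\infty\sum a(n)q^n\Bigr)=(q)_\infty\sum(1-24n)a(n)q^n.
\end{equation}
In particular, $\nabla$ preserves constant terms, and $\nabla^\ell=\nabla$ on
$\F_\ell[[q]]$.

\section*{Use of generative AI}
This paper was written by an AI system. Its proofs have not been formalized.

\section{Modular forms modulo \texorpdfstring{$\ell$}{l}}\label{sec:modl}

We recall the standard theory from \cite[Section~3]{SD} and
\cite[Section~1]{S}. Let $\Mb_w\subset\F_\ell[[q]]$ consist of the reductions
of the $\ell$-integral elements of $M_w$, and let $\Mb$ be the ring
$\sum_w\Mb_w$. We use the same symbol for a series and its reduction. One has
$E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2\pmod\ell$, so
$\Mb_w\subset\Mb_{w+\ell-1}$ and $E_2\in\Mb_{\ell+1}$. If $\Mb^\alpha$ denotes
the union of the $\Mb_w$ with $w\equiv\alpha\pmod{\ell-1}$, then
\begin{equation}\label{eq:grading}
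 \Mb=\Mb^0\oplus\Mb^2\oplus\dots\oplus\Mb^{\ell-3}.
\end{equation}

The \emph{filtration} $\omega(g)$ of a nonzero $g\in\Mb^\alpha$ is the least $w$
with $g\in\Mb_w$. Each nonzero element of $\Mb_w$ is given by a unique polynomial
of weight $w$ in $E_4$ and $E_6$ over $\F_\ell$, and its filtration is less than
$w$ exactly when this polynomial is divisible by that of $E_{\ell-1}$. The
polynomial of $E_{\ell-1}$ is squarefree and coprime to that of $E_{\ell+1}$.
Hence
\[
 \omega(g^\ell)=\ell\,\omega(g),\qquad \omega(E_2g)=\omega(g)+\ell+1.
\]
With $w=\omega(g)$, we have $D_wg\in\Mb_{w+2}$ and
\[
 \Theta g=D_wg+\tfrac{w}{12}E_2g,\qquad \nabla g=-24D_wg+(1-2w)E_2g.
\]
Thus $\Theta$ and $\nabla$ map $\Mb^\alpha$ to $\Mb^{\alpha+2}$. Moreover,
$\Theta$ raises the filtration by exactly $\ell+1$ if $\ell\nmid w$, and
$\nabla$ does so if $\ell\nmid 2w-1$. Taking $w=\ell+1,2(\ell+1),\dots$ in turn,
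we find that
\begin{equation}\label{eq:filtration}
 \omega(g)=\ell+1\quad\Longrightarrow\quad
 \omega(\Theta^{\ell-2}g)=\ell^2-1\quad\text{and}\quad
 \omega(\nabla^kg)=(k+1)(\ell+1).
\end{equation}
Since $\Mb_2=0$, this applies to every nonzero $g\in\Mb_{\ell+1}$, and in
particular to $E_2$.

The next lemma and its proof are due to Serre \cite[Section~1.3]{S}.

\begin{lemma}\label{lem:serre}
The series $\Phi_{\ell-2}$ does not lie in $\Mb$.
\end{lemma}
\begin{proof}
Modulo $\ell$, we have $\sigma_{\ell-2}(\ell n)\equiv\sigma_{\ell-2}(n)$ for all
$n$, and $\sigma_{\ell-2}(n)\equiv n^{\ell-2}\sigma_1(n)$ for $\ell\nmid n$.
Therefore, in $\F_\ell[[q]]$,
\[
 \Phi_{\ell-2}-\Phi_{\ell-2}^{\,\ell}=\sum_{\ell\nmid n}\sigma_{\ell-2}(n)q^n
 =-\tfrac1{24}\Theta^{\ell-2}E_2.
\]
The right side lies in $\Mb^0$ and has filtration $\ell^2-1$ by
\eqref{eq:filtration}. Suppose that $\Phi_{\ell-2}\in\Mb$, and let $\varphi$ be
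its component in $\Mb^0$. The additive map $g\mapsto g-g^\ell$ preserves each
summand of \eqref{eq:grading}, so $\varphi-\varphi^\ell$ also equals the right
side. Then $\varphi$ is not constant, and
$\ell^2-1=\omega(\varphi-\varphi^\ell)=\ell\,\omega(\varphi)$, which is impossible.
\end{proof}

\section{Solving the rank--crank equation}\label{sec:pde}

Let $N(m,n)$ count the partitions of $n$ with rank $m$, so that
$N(-m,n)=N(m,n)$. The rank and crank generating functions are
\begin{align*}
 R&:=\sum_{m,n}N(m,n)z^mq^n
   =\frac{1-z}{(q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-zq^n},\\
 C&:=\prod_{n\geq1}\frac{1-q^n}{(1-zq^n)(1-z^{-1}q^n)}.
\end{align*}
The classical second formula for $R$ is \cite[(2.13)]{AG} combined with the
pentagonal number theorem. We quote two further identities. The first is
Andrews' formula \cite{A}
\begin{equation}\label{eq:andrews}
 \spt(n)=np(n)-\frac12\sum_m m^2N(m,n).
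\end{equation}
The second is the rank--crank equation \cite[Theorem~1.1]{AG}: with
$\delta:=z\frac{\partial}{\partial z}$,
\[
 \Bigl(3\Theta+\frac12\delta+\frac12\delta^2\Bigr)\frac{R}{1-z}
 =z(q)_\infty^2\Bigl(\frac{C}{1-z}\Bigr)^3.
\]

Put $z=e^{2x}$, and regard $\cR:=(q)_\infty R/\sinh x$ and
$\cC:=(q)_\infty C/\sinh x$ as odd Laurent series in $x$ over $\Q[[q]]$. We have
$1/\sinh x=-2e^x/(1-z)$ and, as operators,
$(\partial_x^2-1)e^x=4e^x(\delta^2+\delta)$. By \eqref{eq:nabla}, the
rank--crank equation therefore becomes
\begin{equation}\label{eq:pde}
 (\partial_x^2-\nabla)\cR=2\cC^3.
\end{equation}
Taking the logarithm of the product for $C$, and expanding the geometric series
in $R$ with the terms $\pm n$ paired, we obtain
\begin{align}
 \cC&=\frac1x\exp\Bigl(-\sum_{w\geq2\text{ even}}
        \frac{B_wE_w}{w}\frac{(2x)^w}{w!}\Bigr),\label{eq:C}\\
 \cR&=\frac1{\sinh x}-4\sum_{\substack{n,u\geq1\\u\text{ odd}}}
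        (-1)^n\sinh(ux)\,q^{n(3n+u)/2}.\notag
\end{align}
The coefficient of $x^{2j+1}/(2j+1)!$ in $1/\sinh x$ is
$c_j:=(2-2^{2j+2})B_{2j+2}/(2j+2)$, and
\begin{equation}\label{eq:cj}
 c_jE_{2j+2}=c_j+4(2^{2j+1}-1)\Phi_{2j+1}.
\end{equation}
Consequently,
\[
 \cR=\frac1x+\sum_{j\geq0}\bigl(\lambda_j+c_jE_{2j+2}\bigr)\frac{x^{2j+1}}{(2j+1)!},
\]
where the series $\lambda_j\in q\Z[[q]]$ are defined by
\begin{equation}\label{eq:lambda}
 \lambda_j:=-4\sum_{\substack{n,u\geq1\\u\text{ odd}}}(-1)^nu^{2j+1}q^{n(3n+u)/2}
            -4(2^{2j+1}-1)\Phi_{2j+1}.
\end{equation}
By \eqref{eq:andrews} and the identity $(q)_\infty\sum np(n)q^n=\Phi_1$, the
coefficient of $x$ in $\cR$ is also equal to
$-\frac16+4(\Phi_1-s)=-\frac16E_2-4s$. As $c_0=-\frac16$, this says that
\begin{equation}\label{eq:lambda0}
 3\lambda_0=-12s=f-E_2.
\end{equation}

We now show that the derivatives of $f$ account for everything in $\cR$ that is
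not quasimodular. The exponential factor below is the usual correction for
Taylor coefficients of Jacobi forms; see \cite{Br} for its use with the rank.

\begin{proposition}\label{prop:solve}
There are forms $g_j\in M_{2j}$ such that
\begin{equation}\label{eq:solve}
 \cR-\frac13\sum_{j\geq0}\nabla^jf\,\frac{x^{2j+1}}{(2j+1)!}
 =e^{-E_2x^2/2}\sum_{j\geq0}g_jx^{2j-1}.
\end{equation}
\end{proposition}
\begin{proof}
Define $g_j\in\Q[[q]]$ by \eqref{eq:solve}, and put $Y:=\sum_jg_jx^{2j-1}$.
Then $g_0=1$, and $g_1=0$ by \eqref{eq:lambda0}. The sum on the left of
\eqref{eq:solve} is annihilated by $\partial_x^2-\nabla$. Applying this operator
to \eqref{eq:solve}, and using \eqref{eq:pde} and $12\Theta E_2=E_2^2-E_4$, we get
\[
 \bigl(\partial_x^2+24\Theta-2E_2(x\partial_x+1)+E_4x^2\bigr)Y
 =2e^{E_2x^2/2}\cC^3.
\]
By \eqref{eq:C}, the series $E_2$ cancels on the right side, so the coefficient
of $x^{2j-1}$ there lies in $M_{2j+2}$. Hence
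\[
 2j(2j+1)g_{j+1}+24D_{2j}g_j+E_4g_{j-1}\in M_{2j+2}\qquad(j\geq1),
\]
and the proposition follows by induction.
\end{proof}

Next we reduce \eqref{eq:solve} modulo $\ell$. Part (b) of the following lemma
is known: it underlies the work of Ahlgren and Kim \cite{AK}, who use mock
modular forms (see also \cite[Section~2]{W1}). Our derivation applies Fermat's
little theorem to the rank moments, as in \cite{G,BGM}.

\begin{lemma}\label{lem:reduce}
The following hold in $\F_\ell[[q]]$.
\begin{enumerate}
\item[(a)] For $0\leq j<k$, we have $\nabla^jf-3\lambda_j\in\Mb$.
\item[(b)] We have $\nabla^kf-f\in\Mb_{\ell+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G_j:=(2j+1)!\,g_{j+1}-c_jE_{2j+2}$, so that $G_0=E_2/6$ and
$G_j\in M_{2j+2}$ for $j\geq1$. The coefficients of $x^{2j+1}$ in
\eqref{eq:solve} give
\begin{equation}\label{eq:coeff}
 \lambda_j-\frac13\nabla^jf
 =G_j+\sum_{i=1}^{j+1}\frac{(2j+1)!}{i!}\Bigl(-\frac{E_2}{2}\Bigr)^ig_{j+1-i}.
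\end{equation}
The left side is always $\ell$-integral. For $j\leq k-2$, the series
$c_jE_{2j+2}$ is $\ell$-integral by \eqref{eq:cj}, and $(2j+1)!$ is prime to
$\ell$. By induction, $g_0,\dots,g_{k-1}$ are $\ell$-integral. For every $j<k$,
the sum in \eqref{eq:coeff} is therefore $\ell$-integral, and hence so is $G_j$.
Both reduce to elements of $\Mb$, which proves (a).

Now take $j=k$, so that $(2j+1)!=\ell!$. As $k+1<\ell$, the terms with $i\geq2$
vanish modulo $\ell$. The term with $i=1$ is $-E_2/2$ times
\[
 \ell!\,g_k=\ell(\ell-1)\bigl(G_{k-1}+c_{k-1}E_{\ell-1}\bigr).
\]
This last series is $\ell$-integral and congruent to a constant, since $G_{k-1}$
and $\ell c_{k-1}$ are $\ell$-integral and $E_{\ell-1}\equiv1$. It follows that
$G_k\in M_{\ell+1}$ is $\ell$-integral, and that
$3\lambda_k-\nabla^kf\in\Mb_{\ell+1}$. Finally, \eqref{eq:lambda} and Fermat's
little theorem give $3\lambda_k\equiv3\lambda_0=f-E_2\pmod\ell$. This proves (b).
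\end{proof}

The last ingredient is that, at indices highly divisible by $\ell$, the
coefficients of $\lambda_j$ reduce to ordinary divisor sums.

\begin{lemma}\label{lem:limit}
Let $\gamma_j:=4(2^{2j+1}-1)(3^{2j+1}-1)$. If $r\geq1$ and $\ell^a>6r$, then the
coefficient of $q^{\ell^ar}$ in $\lambda_j$ is congruent to
$\gamma_j\sigma_{2j+1}(r)$ modulo $\ell$.
\end{lemma}
\begin{proof}
Write $m=2j+1$ and $v=3n+u$. The relevant terms of the first sum in
\eqref{eq:lambda} correspond to the factorizations $nv=2\ell^ar$ with $n+v$ odd
and $v>3n$. All of these have $\ell\mid v$, since otherwise
$v\leq2r<\ell^a\leq n$. Thus $u\equiv-3n\pmod\ell$, and only the terms with
$\ell\nmid n$ contribute. For such factorizations, $v\geq\ell^a>6r\geq3n$, so the
condition $v>3n$ may be dropped. The first term of \eqref{eq:lambda} therefore
contributes $4\cdot3^m$ times
\[
 \sum_{\substack{nv=2\ell^ar\\n+v\text{ odd}}}(-1)^nn^m
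 =\sum_{\substack{nv=2\ell^ar\\n\text{ even}}}n^m
  -\sum_{\substack{nv=2\ell^ar\\v\text{ even}}}n^m
 =(2^m-1)\sigma_m(\ell^ar).
\]
The second term contributes $-4(2^m-1)\sigma_m(\ell^ar)$, and
$\sigma_m(\ell^ar)\equiv\sigma_m(r)\pmod\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on we work in $\F_\ell[[q]]$. Suppose that \eqref{eq:simple} holds and
that $\beta:=1-24b$ is nonzero in $\F_\ell$. Put $\varepsilon:=\beta^k\in\{\pm1\}$ and
\[
 P(X):=\frac{X^k-\varepsilon}{X-\beta}=\sum_{j=0}^{k-1}\beta^{k-1-j}X^j.
\]
The polynomial $P(X)X(X^k+\varepsilon)=(X^\ell-X)/(X-\beta)$ vanishes at every
element of $\F_\ell$ other than $\beta$. By \eqref{eq:nabla} and
\eqref{eq:simple}, we conclude that
\begin{equation}\label{eq:relation}
 P(\nabla)\,\nabla(\nabla^k+\varepsilon)s=0.
\end{equation}
We show that this relation fails for both values of $\varepsilon$.

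\subsection{Nonresidues}\label{sec:minus}
Let $\varepsilon=-1$. By Lemma~\ref{lem:reduce}(b), the series
$h:=E_2+\nabla^kf-f$ lies in $\Mb_{\ell+1}$. It is nonzero, because its constant
term is $1$. Since $12s=E_2-f$ and $2k=\ell-1$, we have
\[
 12(\nabla^k-1)s=\nabla^kE_2-h\in\Mb^2.
\]
Thus \eqref{eq:relation} reads
\[
 \sum_{j=1}^{k}\beta^{k-j}\,\nabla^j\bigl(\nabla^kE_2-h\bigr)=0.
\]
The $j$th term lies in $\Mb^{2+2j}$, and these are $k$ distinct summands of
\eqref{eq:grading}. Hence every term vanishes. As $E_2=\nabla1$, the term with
$j=k$ gives
\[
 \nabla^kh=\nabla^{2k}E_2=\nabla^\ell1=\nabla1=E_2.
\]
By \eqref{eq:filtration}, the left side has filtration $(k+1)(\ell+1)$, while the
right side has filtration $\ell+1$. This is a contradiction.

\subsection{Residues}\label{sec:plus}
Let $\varepsilon=1$, and write $g\sim g'$ when $g-g'\in\Mb$. The operator
$\nabla$ respects this relation. We have $12s\sim-f$, and
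Lemma~\ref{lem:reduce} gives $\nabla^kf\sim f$ and $\nabla^jf\sim3\lambda_j$ for
$j<k$. Applying $12\nabla^{k-1}$ to \eqref{eq:relation}, we obtain
\[
 0=P(\nabla)\nabla^k(\nabla^k+1)(12s)\sim-2P(\nabla)f\sim-6L,
 \qquad L:=\sum_{j=0}^{k-1}\beta^{k-1-j}\lambda_j.
\]
Hence $L$ belongs to the finite set $V:=\sum_{w\leq W}\Mb_w$ for some $W$.

The operator $U_\ell:\sum a(n)q^n\mapsto\sum a(\ell n)q^n$ preserves $V$, since
it fixes constants and agrees modulo $\ell$ with the Hecke operator $T_\ell$ in
each weight $w\geq4$. By Lemma~\ref{lem:limit}, the series $U_\ell^aL\in V$
converge coefficientwise, as $a\to\infty$, to
\[
 \sum_{j=0}^{k-1}\beta^{k-1-j}\gamma_j\Phi_{2j+1}.
\]
As $V$ is finite, this limit lies in $V\subset\Mb$. For even $w$ with
$2\leq w\leq\ell-3$, the number $B_w/2w$ is $\ell$-integral, so
\[
 \Phi_{w-1}=\frac{B_w}{2w}-\frac{B_w}{2w}E_w\in\Mb.
\]
Removing these terms from the limit leaves $\gamma_{k-1}\Phi_{\ell-2}\in\Mb$. But
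\[
 \gamma_{k-1}=4(2^{\ell-2}-1)(3^{\ell-2}-1)
 \equiv4\Bigl(\frac12-1\Bigr)\Bigl(\frac13-1\Bigr)=\frac43\not\equiv0\pmod\ell,
\]
and so we contradict Lemma~\ref{lem:serre}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A congruence \eqref{eq:simple} with $24b\not\equiv1\pmod\ell$ implies
\eqref{eq:relation} with $\varepsilon=-1$ or $\varepsilon=1$.
Section~\ref{sec:minus} rules out the first possibility, and
Section~\ref{sec:plus} rules out the second.
\end{proof}

\end{document}
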